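\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{$\infty$-Willmore Surfaces of Positive Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the minimisation of the $L^\infty$ norm, or of the $L^p$ norm with $p>2$, of the mean curvature $H$ among closed surfaces in $\R^3$ of given area and genus. The problem is compact below the threshold $\norm{H}_{L^\infty}^2\cdot\mathrm{Area}=8\pi$, but Gallagher and Moser expected that no surface of positive genus lies below it. We construct surfaces below the threshold in genus one and in every sufficiently large genus $g$. In all of these genera we deduce that embedded minimisers exist for every $p\in(2,\infty]$. The least area of a surface of genus $g$ with $|H|\le1$ is at most $8\pi-(2\pi\log2-o(1))/g$, the order $1/g$ is optimal, and as $g\to\infty$ the minimisers subconverge to a pair of unit spheres.
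\end{abstract}

{\small\textbf{\textit{MSC---}} 49Q10, 53A05, 53A10, 53C42, 58E12}

\section{Introduction}\label{sec:intro}

\noindent One of the first questions about a curvature functional is whether it has a minimiser in each topological class. The model case is the \textit{Willmore energy} \cite{Wil} of an immersion $f:\Sigma\to\R^3$ of a closed surface,
\[
\W_2[f]=\int_\Sigma H^2\dd\mu,
\]
where $\mu$ is the induced measure and $H$ is the average of the principal curvatures. Simon \cite{Sim} proved that there is a minimising torus, and his work together with that of Bauer \& Kuwert \cite{BK} gives a minimiser of every genus. Marques \& Neves \cite{MN} showed that the minimum among tori is $2\pi^2$, a result recently extended to all codimensions by Ni \& Wang \cite{NW}. Kusner \cite{Kus} observed that Lawson's surfaces \cite{Law} have energy below $8\pi$ in every genus, and Kuwert, Li \& Sch\"atzle \cite{KLS} showed that the minimum tends to $8\pi$ with the genus. Heller \& Heller \cite{HH} have now proved that Lawson's surfaces are the minimisers in large genus. \\

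\noindent Much less is known when the exponent $2$ is increased, because M\"obius invariance is then lost. Kuwert, Lamm \& Li \cite{KLL} studied the functionals
\begin{equation}\label{eq:KLLfunctional}
\tilde\W_p[f]=\int_\Sigma\Big(\frac14+H^2\Big)^{\frac p2}\dd\mu,\qquad 2<p<\infty.
\end{equation}
They proved that critical points are real analytic, and that bounded sequences are compact provided their Willmore energies stay away from $8\pi$ from below. For $p$ close to $2$ this proviso can be verified for minimising sequences by comparison with Lawson's surfaces. For large $p$ and positive genus we know of no earlier competitor which serves this purpose. \\

\noindent The case $p=\infty$ was introduced by Gallagher \& Moser \cite{GM}, following work on second order $L^\infty$ problems such as \cite{KM} and \cite{Mos}. They minimise a weighted norm $\norm{\xi H}_{L^\infty}$, with $\xi\ge1$, among spheres of prescribed area $A$. Under the low-energy inequality
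\begin{equation}\label{eq:lowenergy}
\norm{\xi H}_{L^\infty}^2\,A<8\pi,
\end{equation}
they show that minimisers exist and that $\xi H$ takes at most three values. Without a weight their problem is solved by the round sphere, so the unweighted problem only becomes interesting in positive genus. There they expect \eqref{eq:lowenergy} to fail \cite[Section 2.2]{GM}, as it does for tori with circular cross-section and for the Delaunay tori of Scharrer \cite{Sch} which they examine, and they leave the existence of minimisers open. In this paper we show that \eqref{eq:lowenergy} can be satisfied, and we solve the existence problem for all $p>2$ at once, in all but finitely many genera. \\

\noindent The setting is as follows. Let $\Sigma_g$ be the closed connected orientable surface of genus $g$, and write $\A[f]$ for the area of an immersion $f$. For $2\le p<\infty$ let $\mathcal G_{g,p}$ be the set of $C^1$ immersions $\Sigma_g\to\R^3$ of class $W^{2,p}$. Let $\mathcal G_{g,\infty}$ consist of those $f\in\mathcal G_{g,3}$ for which $H\in L^\infty$. By elliptic regularity these are locally graphs of class $W^{2,q}$ for all $q<\infty$, as in \cite{GM}. Minimising $\norm{H}_{L^p}$ with the area fixed is equivalent to minimising the scale-invariant energy
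\[
\W_p[f]=\A[f]^{1-\frac2p}\,\norm{H}_{L^p}^2,\qquad 2\le p\le\infty.
\]
\begin{defn}
We write $\beta_{g,p}$ for the infimum of $\W_p$ over $\mathcal G_{g,p}$. An immersion which attains $\beta_{g,\infty}$ is called a minimising $\infty$-Willmore surface of genus $g$.
\end{defn}
\noindent By H\"older's inequality, $\W_p$ and $\beta_{g,p}$ are non-decreasing in $p$. By scaling, $\beta_{g,\infty}$ is the infimum of the areas of surfaces of genus $g$ with $|H|\le1$. Our main result is the following.

\begin{thm}\label{thm:main}
There exists $g_0\in\mathbb N$ such that $\beta_{g,\infty}<8\pi$ for $g=1$ and for all $g\ge g_0$. Moreover: \\
1) For $g=1$ and all $g\ge g_0$, and for every $p\in(2,\infty]$, the infimum $\beta_{g,p}$ is attained and every minimiser is an embedding. In particular, minimising $\infty$-Willmore surfaces of these genera exist. \\
2) As $g\to\infty$, uniformly in $p\in[2,\infty]$,
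\begin{equation}\label{eq:asymp}
8\pi-\frac{4\pi\log2+o(1)}{g}\;\le\;\beta_{g,p}\;\le\;8\pi-\frac{2\pi\log2-o(1)}{g}.
\end{equation}
\end{thm}

\noindent The new part of \eqref{eq:asymp} is the upper bound. The lower bound is quoted from \cite{HH} and \cite{HHT}, and nothing else in the paper depends on it. We also obtain minimisers for the two problems discussed above.

\begin{prop}\label{prop:others}
Let $g=1$ or $g\ge g_0$. \\
1) For every $p\in(2,\infty)$, the functional \eqref{eq:KLLfunctional} has an embedded, real analytic minimiser in $\mathcal G_{g,p}$. \\
2) Let $\xi:\R^3\to[1,\infty)$ be continuous, with $\xi(x)\to\infty$ as $|x|\to\infty$. For all sufficiently small $A>0$, the functional $\norm{\xi H}_{L^\infty}$ has an embedded minimiser in $\{f\in\mathcal G_{g,\infty}:\A[f]=A\}$. If $\min\xi=1$, this minimiser satisfies \eqref{eq:lowenergy}.
\end{prop}

\noindent The next statement applies in particular to minimising $\infty$-Willmore surfaces of large genus, scaled so that $\norm{H}_{L^\infty}=1$.

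\begin{prop}\label{prop:shape}
Let $f_j\in\mathcal G_{g_j,\infty}$ satisfy $|H|\le1$ and $\A[f_j]<8\pi$, where $g_j\to\infty$. After translations, a subsequence converges in the sense of varifolds to the sum of two unit spheres which have a point in common and may coincide.
\end{prop}

\noindent Two questions remain open. Our proof gives no value for $g_0$, and for $2\le g<g_0$ we show only that $\beta_{g,\infty}\le8\pi$. Also, the two constants in \eqref{eq:asymp} differ by a factor of two. We conjecture that the strict inequality holds in every genus, and that the upper bound in \eqref{eq:asymp} is sharp for $p=\infty$. \\

\noindent The difficulty is particular to codimension one. In $\R^4$, Lawson's surfaces have a mean curvature vector of constant length, so their $L^\infty$ energy equals their Willmore energy. In $\R^3$ a smooth embedded surface with constant $|H|$ is a round sphere. Our competitors instead have $H$ close to $1$ on one part and close to $-1$ on the other, and the cost of the transition is of the same order as the amount by which we can beat $8\pi$.

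In large genus we start from two unit spheres which meet along a circle, and we replace a neighbourhood of the circle by a bent and corrected copy of Scherk's singly periodic minimal surface. This way of resolving intersections is due to Kapouleas \cite{Kap} and Traizet \cite{Tra}, and it also describes Lawson's surfaces of large genus. What has to be decided here is whether it is compatible with the pointwise bound $|H|\le1$. We find that the correction exists subject to a single balancing condition, which can be evaluated exactly. It can be met with $|H|\le1$ on one side of the configuration in which the spheres are orthogonal, and near that configuration the area is less than $8\pi$. \\

\noindent Section \ref{sec:low} recalls the results we need about the $8\pi$ threshold and treats the torus. Section \ref{sec:linear} solves the linearised problem on Scherk's surface, and Section \ref{sec:construction} uses the solution to build the surfaces of large genus. Theorem \ref{thm:main} and Propositions \ref{prop:others} and \ref{prop:shape} are proved in Section \ref{sec:existence}.

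\section{The Low-Energy Inequality}\label{sec:low}

\subsection{The $8\pi$ Threshold}

\noindent Given a unit normal $\nu$, we choose signs so that $\Delta f=2H\nu$ and $\II_{ij}=\nu\cdot\partial_{ij}f$, and we write $\mathbf H=H\nu$. We use the following theorem of Kuwert, Lamm \& Li.

\begin{thm}[Theorems 1.1 and 1.2 of \cite{KLL}]\label{thm:KLL}
Let $2<p<\infty$, and let $f_j\in\mathcal G_{g,p}$ satisfy
\[
0\in f_j(\Sigma_g),\qquad \sup_j\tilde\W_p[f_j]<\infty,\qquad \liminf_j\W_2[f_j]<8\pi.
\]
After composition with diffeomorphisms of $\Sigma_g$, a subsequence converges weakly in $W^{2,p}$, and in $C^1$, to an immersion $f\in\mathcal G_{g,p}$, and $\tilde\W_p$ is lower semicontinuous along it. Critical points of $\tilde\W_p$ are locally graphs of real analytic functions.
\end{thm}

\noindent We also use Simon's monotonicity identity \cite{Sim}, in the form given in \cite[Appendix A]{KS}. Let $V$ be a compactly supported integral $2$-varifold in $\R^3$ with weight measure $\mu$, density $\Theta$ and mean curvature $\mathbf H\in L^2(\mu)$. Then for every $P\in\R^3$,
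\begin{equation}\label{eq:mono}
\pi\Theta(P)+\int\Big|\frac{\mathbf H}{2}+\frac{(x-P)^\perp}{|x-P|^2}\Big|^2\dd\mu=\frac14\int|\mathbf H|^2\dd\mu.
\end{equation}
In particular an immersion with $\W_2<8\pi$ is an embedding, which is the theorem of Li \& Yau \cite{LY}.

\subsection{A Torus Below the Threshold}

\noindent Like the tori of Scharrer \cite{Sch}, our torus is made of two Delaunay surfaces. We take the inner one to be a cylinder, and we give both the same value of $|H|$.

\begin{prop}\label{prop:torus}
There is a $C^{1,1}$ torus of revolution with $|H|=1$ almost everywhere and with area at most $\frac{138}{25\sqrt5}\pi^2$. This number is less than $7.76\,\pi$, so $\beta_{1,\infty}<8\pi$.
\end{prop}

\begin{proof}
For $|\alpha|\le\pi/2$ define
\[
r(\alpha)=\Big(\frac54+\cos2\alpha\Big)^{\frac12},\qquad z(\alpha)=\int_0^\alpha\Big(r-\frac3{4r}\Big)\dd\alpha'.
\]
Then $r'^2+z'^2=r^{-2}\big(\sin^22\alpha+(\frac12+\cos2\alpha)^2\big)=1$. Rotating this curve about the $z$-axis gives a surface with $2H=(rz')'/(rr')=2$, because $rz'=r^2-\frac34$.

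Put $h=z(\pi/2)$. The function $q\mapsto q^{1/2}-\frac34q^{-1/2}$ is strictly concave and takes the values $-1$ and $1$ at $q=\frac14$ and $q=\frac94$. Comparison with its chord gives $z'>\cos2\alpha$ on $(0,\pi/2)$, and so $h>0$. The curve begins at $(\frac12,-h)$ and ends at $(\frac12,h)$, with tangent $(0,-1)$ at both points. We can therefore close it up to a $C^{1,1}$ curve by the vertical segment from $(\frac12,h)$ down to $(\frac12,-h)$. This segment generates a cylinder with $|H|=1$.

The area of the resulting torus is
\[
4\pi\int_0^{\pi/2}r\dd\alpha+2\pi h=6\pi\int_0^{\pi/2}F\Big(\frac54+\cos2\alpha\Big)\dd\alpha,\qquad F(q)=q^{\frac12}-\frac14q^{-\frac12}.
\]
Since $F^{(4)}<0$, the function $F$ lies below its cubic Taylor polynomial at $\frac54$. Odd powers of $\cos2\alpha$ integrate to zero, so the area is at most
\[
3\pi^2\Big(F\big(\tfrac54\big)+\frac14F''\big(\tfrac54\big)\Big)=3\pi^2\Big(\frac2{\sqrt5}-\frac4{25\sqrt5}\Big)=\frac{138}{25\sqrt5}\pi^2.\qedhere
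\]
\end{proof}

\subsection{The Weak Inequality in Every Genus}

\noindent The familiar device of joining two nearby spheres by small necks, as in \cite{Kus} and \cite{Sch}, reaches the threshold in any genus.

\begin{prop}\label{prop:weak}
We have $\beta_{g,\infty}\le8\pi$ for every $g$.
\end{prop}

\begin{proof}
Choose $g+1$ disjoint closed caps in the unit sphere, each of the form $z=1-\sqrt{1-r^2}$, $r\le\rho<\frac12$, in suitable cylindrical coordinates. For small $\tau>0$ define two functions on $[\tau,\rho]$ by
\[
z_\pm(\tau)=0,\qquad z_\pm'(r)=\frac{r^2-\tau^2\pm\tau}{\sqrt{(r^2-\tau^2)((1\mp\tau)^2-r^2)}}.
\]
Then $rz_\pm'(1+z_\pm'^2)^{-1/2}=r^2-\tau^2\pm\tau$, so both rotational graphs have $|H|=1$. They are vertical at $r=\tau$, where they join to form a $C^{1,1}$ annulus. As $\tau\to0$, each graph converges smoothly to the cap on $\rho/2\le r\le\rho$, and its area converges to that of the cap.

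Take two oppositely oriented copies of the sphere. Replace each pair of caps by such an annulus, interpolating by a fixed cut-off function on $\rho/2\le r\le\rho$. The result is an immersion of $\Sigma_g$ with $|H|\le1+o(1)$ and area $8\pi+o(1)$.
\end{proof}

\section{The Linearised Problem on Scherk's Surface}\label{sec:linear}

\subsection{Scherk's Surface; Notation}\label{subsec:scherk}

\noindent Fix $c,s>0$ with $c^2+s^2=1$. Scherk's singly periodic minimal surface is the zero set of
\[
\Phi(x,y,z)=c^2\cosh\frac zc-s^2\cosh\frac xs-\cos y.
\]
We write $M$ for its quotient by the translation $y\mapsto y+2\pi$, and we orient it by $\nu=(\nu_1,\nu_2,\nu_3)=D\Phi/|D\Phi|$. Note that $\nu_1$ has the sign of $-x$. The symbols $\nabla$, $\dv$ and $\Delta$ refer to $M$. The Jacobi operator is $J=\Delta+|\II|^2$, and $J\nu_i=0$. We call a function or vector field on $M$ \textit{symmetric} if it is invariant under the reflections in $\{y=0\}$ and in $\{z=0\}$.

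It is classical that $\nu$ is a conformal diffeomorphism from $M$ onto $S^2\setminus\{(\pm c,0,\pm s)\}$; see \cite{Kar} or \cite[Section 2]{Kap}. The four ends are called \textit{wings}. On each wing put $\kappa=\sgn x$. For the two wings with $z>0$ we use the Cartesian coordinates $(\sigma,y,n)$ given by
\begin{equation}\label{eq:wingcoords}
(x,z)=(0,z_0)+\sigma(\kappa s,c)+n(-\kappa c,s),\qquad z_0=2c\log\frac sc.
\end{equation}
The other two wings are treated by reflection. In these coordinates $\Phi=0$ becomes
\[
e^{sn/c}-e^{-cn/s}=\frac2{s^2}e^{-\sigma}\cos y+e^{-2\sigma}\Big(e^{cn/s}-\frac{c^4}{s^4}e^{-sn/c}\Big).
\]
By the implicit function theorem there is $\sigma_0>0$ such that each wing is, for $\sigma\ge\sigma_0$, a graph $n=u_0(\sigma,y)$ with
\begin{equation}\label{eq:u0}
u_0=\frac{2c}{s}e^{-\sigma}\cos y+O(e^{-2\sigma}).
\end{equation}
Here and below, $O(e^{-\gamma\sigma})$ denotes a function which obeys such a bound together with each of its derivatives. It follows that $\nu$ tends to $\nu_\infty=(-\kappa c,0,s)$, and that both $|\nu-\nu_\infty|$ and $|\II|$ are comparable to $e^{-\sigma}$. We set $\sigma=\sigma_0$ on the rest of $M$, and write $M_R=\{\sigma\le R\}$ for $R>\sigma_0$. \\

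\noindent To wrap the surface around a circle we use the maps
\[
\Psi_t(x,y,z)=\big((t^{-1}+x)\cos ty-t^{-1},\;(t^{-1}+x)\sin ty,\;z\big).
\]
They depend smoothly on $t$, with $\Psi_0$ the identity, and they pull the Euclidean metric back to
\[
G_t=\mathrm dx^2+(1+tx)^2\mathrm dy^2+\mathrm dz^2.
\]
Let $b$ be the derivative at $t=0$ of twice the mean curvature of $M$ with respect to $G_t$. The purpose of this section is to prove the following statement.

\begin{prop}\label{prop:linear}
Suppose that $c<s$. Then there exist $\lambda,\gamma>0$, numbers $a_{1},a_{-1}$ and a smooth symmetric function $\phi$ on $M$ such that
\begin{equation}\label{eq:linear}
J\phi+b=2c\tanh(\lambda x),
\end{equation}
and such that on the wings
\begin{equation}\label{eq:phiasymp}
\phi=a_\kappa+\frac{\kappa c}2\sigma^2+O(e^{-\gamma\sigma}).
\end{equation}
\end{prop}

\noindent Equation \eqref{eq:linear} will give our surfaces a mean curvature close to $\tanh(\lambda x)$, and \eqref{eq:phiasymp} will allow us to continue the wings by unit spheres.

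\subsection{Some Integrals}

\begin{lem}\label{lem:integrals}
As $R\to\infty$,
\begin{align}
\int_{M_R}(1-\nu_1^2)\dd\mu&=8\pi s^2R+o(1),\label{eq:I1}\\
\int_{M_R}(1-\nu_2^2)\dd\mu&=8\pi R+16\pi\log s+o(1),\label{eq:I2}\\
\int_{M_R}(1-\nu_3^2)\dd\mu&=8\pi c^2R+16\pi c^2\log\frac sc+o(1),\label{eq:I3}\\
\int_{M_R}|\nu_1|\dd\mu&=8\pi cR+16\pi c\log s+o(1).\label{eq:I4}
\end{align}
Consequently
\begin{equation}\label{eq:areaMR}
\mu(M_R)=8\pi R+E(c)+o(1),\qquad\text{where }E(c)=8\pi\Big(\log s+c^2\log\frac sc\Big).
\end{equation}
\end{lem}

\begin{proof}
The coordinate functions are harmonic on $M$, so $\dv(x\nabla x)=1-\nu_1^2$, and similarly for $y$ and $z$. The boundary of $M_R$ consists of four curves of length $2\pi$. On the upper two, $(x,z)=(\kappa sR,z_0+cR)$ and the outer conormal is $(\kappa s,0,c)$. All of this holds up to errors of size $e^{-R}$. The divergence theorem now gives \eqref{eq:I1} and \eqref{eq:I3}.

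For \eqref{eq:I2} we apply the divergence theorem to $y\nabla y$ on the period $0\le y\le2\pi$. The surface meets the bounding planes orthogonally, so the integral is $2\pi$ times the length of $M_R\cap\{y=0\}$, up to $o(1)$. This section of $M$ is given by
\[
c\sinh\frac z{2c}=\pm s\cosh\frac x{2s}.
\]
In terms of $\vartheta=x/2s$, its length element is $2s\cosh\vartheta\,(1+s^2\sinh^2\vartheta)^{-1/2}\dd\vartheta$. Each of the four arcs from $x=0$ to $|x|=sR$ therefore has length
\[
2\arsinh\big(s\sinh(R/2)\big)=R+2\log s+o(1).
\]
This proves \eqref{eq:I2}. Adding \eqref{eq:I1}--\eqref{eq:I3} and dividing by two gives \eqref{eq:areaMR}.

For \eqref{eq:I4}, observe that each of the halves $M\cap\{\pm x>0\}$ is a graph over the complement, in the $(y,z)$-cylinder, of
\[
D=\Big\{|y|\le\pi,\ c\cosh\frac z{2c}\le\cos\frac y2\Big\}.
\]
Hence the integral equals $2\big(4\pi(z_0+cR)-|D|\big)+o(1)$. We have $|D|=8c\,I(c)$, where
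\[
I(c)=\int_{-\arccos c}^{\arccos c}\arcosh\frac{\cos\vartheta}{c}\dd\vartheta,\qquad
I'(c)=-\frac1c\int_{-\arccos c}^{\arccos c}\frac{\cos\vartheta\dd\vartheta}{\sqrt{s^2-\sin^2\vartheta}}=-\frac\pi c.
\]
As $I(1)=0$, we find that $|D|=-8\pi c\log c$, and \eqref{eq:I4} follows.
\end{proof}

\begin{lem}\label{lem:bending}
The function $b$ is symmetric, it satisfies $b=\kappa c+O(e^{-\sigma/2})$ on the wings, and
\begin{equation}\label{eq:bnu}
\int_{M_R}b\,\nu_1\dd\mu=-8\pi c^2R-16\pi\log s+o(1).
\end{equation}
\end{lem}

\begin{proof}
The velocity of $\Psi_t$ at $t=0$ is $B=(-y^2/2,xy,0)$, and the metric changes at the rate $\dot G=2x\dd y^2$. Differentiating the formula for the mean curvature gives $b=\nu\cdot\Delta B-\langle\dot G,\II\rangle$. We have
\[
\Delta\frac{y^2}{2}=1-\nu_2^2,\qquad \Delta(xy)=2\nabla x\cdot\nabla y=-2\nu_1\nu_2,\qquad \II(\nabla y,\nabla y)=-\nabla\nu_2\cdot\nabla y.
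\]
Therefore
\[
b=-\nu_1(1+\nu_2^2)+2x\,\nabla\nu_2\cdot\nabla y,
\]
which proves the first two claims. The symmetry of $\II$ gives $\nabla\nu_1\cdot\nabla y=\nabla\nu_2\cdot\nabla x$, and so
\[
\dv\big(2x\nu_1\nu_2\nabla y-x\nu_2^2\nabla x\big)=-\nu_2^2-\nu_1^2\nu_2^2+2x\nu_1\nabla\nu_2\cdot\nabla y=b\,\nu_1+\nu_1^2-\nu_2^2.
\]
The vector field on the left decays exponentially. Hence the integral of $b\nu_1$ equals that of $\nu_2^2-\nu_1^2$, up to $o(1)$. Subtracting \eqref{eq:I2} from \eqref{eq:I1} yields \eqref{eq:bnu}.
\end{proof}

\subsection{Solution of the Linearised Equation}

\noindent We invert $J$ by transplanting it to the sphere with the Gauss map, as in \cite{Kap}.

\begin{lem}\label{lem:fredholm}
Let $w$ be a smooth symmetric function on $M$ with $w=O(e^{-\delta\sigma})$ for some $\delta>0$, and suppose that $\int_Mw\nu_1\dd\mu=0$. Then $J\phi_1=w$ has a smooth symmetric solution with $\phi_1=a_\kappa+O(e^{-\gamma\sigma})$ on the wings, for some constants $a_{\pm1}$ and some $\gamma>0$.
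\end{lem}

\begin{proof}
The Gauss map pulls the round metric back to $\frac12|\II|^2$ times the metric of $M$. The equation thus becomes
\[
(\Delta_{S^2}+2)\phi_1=\tilde w:=2|\II|^{-2}w.
\]
Since $|\II|$ is comparable to $e^{-\sigma}$, we have $\tilde w\in L^q(S^2)$ for some $q\in(1,2)$. The kernel of $\Delta_{S^2}+2$ is spanned by $\nu_1,\nu_2,\nu_3$, and
\[
\int_{S^2}\tilde w\nu_i=\int_Mw\nu_i\dd\mu.
\]
This vanishes for $i=1$ by assumption, and for $i=2,3$ by symmetry. So there is a solution in $W^{2,q}(S^2)\subset C^{0,2-2/q}(S^2)$, and by averaging we may take it to be symmetric.

Let $a_\kappa$ be its value at $(-\kappa c,0,\pm s)$. H\"older continuity gives $|\phi_1-a_\kappa|\le Ce^{-(2-2/q)\sigma}$ on the corresponding wings. Interior Schauder estimates for $J(\phi_1-a_\kappa)=w-a_\kappa|\II|^2$ then give exponential decay of the derivatives.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
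Choose a smooth symmetric function $\phi_0$ which equals $\kappa c\sigma^2/2$ far out on the wings. For $\lambda>0$ put
\[
w_\lambda=2c\tanh(\lambda x)-b-J\phi_0.
\]
On the wings $\tanh(\lambda x)$, $b$ and $J\phi_0$ converge exponentially to $\kappa$, $\kappa c$ and $\kappa c$ respectively, so $w_\lambda$ decays exponentially. By Lemma \ref{lem:fredholm} it is enough to find $\lambda$ such that $w_\lambda$ is orthogonal to $\nu_1$.

Let $\eta$ be the outer conormal of $M_R$. Since $J\nu_1=0$, Green's formula gives
\begin{equation}\label{eq:green}
\int_{M_R}\nu_1J\phi_0\dd\mu=\int_{\partial M_R}(\nu_1\partial_\eta\phi_0-\phi_0\partial_\eta\nu_1)=-8\pi c^2R+o(1).
\end{equation}
Next, define
\[
S(\lambda)=\int_M\big(1-|\tanh(\lambda x)|\big)|\nu_1|\dd\mu.
\]
As $\nu_1$ has the sign of $-x$, equation \eqref{eq:I4} shows that
\begin{equation}\label{eq:tanh}
2c\int_{M_R}\tanh(\lambda x)\,\nu_1\dd\mu=2cS(\lambda)-16\pi c^2R-32\pi c^2\log s+o(1).
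\end{equation}
When we subtract \eqref{eq:bnu} and \eqref{eq:green} from \eqref{eq:tanh}, the terms in $R$ cancel and we obtain
\begin{equation}\label{eq:balance}
\int_Mw_\lambda\nu_1\dd\mu=2cS(\lambda)-16\pi(s^2-c^2)\log\frac1s.
\end{equation}
The function $S$ is continuous on $(0,\infty)$. It tends to $\infty$ as $\lambda\to0$ and to $0$ as $\lambda\to\infty$. Because $c<s<1$, the right-hand side of \eqref{eq:balance} vanishes for some $\lambda$. We take $\phi=\phi_0+\phi_1$, where $J\phi_1=w_\lambda$.
\end{proof}

\begin{rem}\label{rem:bangbang}
\textnormal{As $c$ increases to $s$, equation \eqref{eq:balance} forces $\lambda\to\infty$. The prescribed mean curvature $\tanh(\lambda x)$ then tends to $\sgn x$, in keeping with the structure found in \cite{GM} for minimising spheres.}
\end{rem}

\section{Surfaces of Large Genus}\label{sec:construction}

\noindent In this section we prove the following result.

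\begin{prop}\label{prop:large}
Fix $c<s$, and let $E(c)$ be as in \eqref{eq:areaMR}. For every sufficiently large integer $m$ there is a smooth immersion $f_m:\Sigma_{m-1}\to\R^3$ such that, as $m\to\infty$,
\[
\norm{H}_{L^\infty}\le1+o\Big(\frac1m\Big)\qquad\text{and}\qquad\A[f_m]=8\pi+\frac{c^2E(c)}m+o\Big(\frac1m\Big).
\]
\end{prop}

\noindent We take $\lambda,\gamma,a_\kappa$ and $\phi$ from Proposition \ref{prop:linear}, and we may assume that $\gamma<1$. Constants may depend on these data and on $c$, but not on $m$.

\subsection{The Construction}\label{subsec:construction}

\noindent We first describe the spheres which will continue the wings. For small $t>0$, let $S_{\kappa,t}$ be the sphere of radius $1/(ct)$ with centre
\[
\Big(-\frac1t,\;0,\;z_0+\frac{ta_\kappa}s+\frac{\kappa s}{ct}\Big).
\]
This point lies on the axis around which $\Psi_t$ wraps. In the coordinates \eqref{eq:wingcoords}, the equation of $\Psi_t^{-1}(S_{\kappa,t})$ is
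\[
n-ta_\kappa=\frac{\kappa ct}2\big(\tilde\sigma^2+(n-ta_\kappa)^2\big),\qquad\text{where }\tilde\sigma=\sigma-\frac{cta_\kappa}s.
\]
It therefore contains the graph of
\[
v_t(\sigma)=ta_\kappa+\frac{\kappa ct\,\tilde\sigma^2}{1+\sqrt{1-c^2t^2\tilde\sigma^2}}.
\]
With respect to $G_t$ and the normal pointing towards increasing $n$, this graph has mean curvature $\kappa ct$. The function $v_t$ is smooth in $t$ up to $t=0$, where
\[
v_0=0,\qquad \dot v:=\partial_tv_t\big|_{t=0}=a_\kappa+\frac{\kappa c}2\sigma^2.
\]

\noindent Let $X$ denote the inclusion of $M$. Choose a smooth symmetric vector field $N$ along $M$ with $N\cdot\nu>0$ everywhere and $N=\nu_\infty$ for $\sigma\ge\sigma_0+1$. Choose also a smooth function $\zeta(\sigma)$ which vanishes for $\sigma\le\sigma_0+1$ and equals $1$ for $\sigma\ge\sigma_1:=\sigma_0+2$. We define
\[
X_t=X+\Big(\frac{t\phi}{N\cdot\nu}+\zeta\,(v_t-t\dot v)\Big)N.
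\]
The normal velocity of this family at $t=0$ is $\phi$. By \eqref{eq:u0} and \eqref{eq:phiasymp}, on each wing and for $\sigma\ge\sigma_1$ the map $X_t$ parametrises the graph
\begin{equation}\label{eq:graph}
n=v_t+u_0+tu_1,\qquad\text{where }u_1=\frac{\phi}{N\cdot\nu}-\dot v=O(e^{-\gamma\sigma}).
\end{equation}

\noindent Now let $m$ be large and put $\Lambda=m^{1/4}$. Fix a smooth function $\chi$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. We restrict $X_t$ to $M_{\Lambda+2}$ and replace the graph \eqref{eq:graph} by
\begin{equation}\label{eq:cutgraph}
n=v_t+\chi(\sigma-\Lambda)(u_0+tu_1).
\end{equation}
Call the resulting map $Y_t$. It is an immersion for $0\le t\le1/m$.

For $t=1/m$, the map $\Psi_t$ has period $2\pi m$ in $y$. Hence $\Psi_t\circ Y_t$ is an immersion of the $m$-fold cover of $M_{\Lambda+2}$ obtained by regarding $y$ modulo $2\pi m$. This cover is connected and orientable, has four boundary circles, and has Euler characteristic $-2m$. Where $\sigma\ge\Lambda+1$, the image of each upper wing lies in $S_{\kappa,t}$, and it ends in a horizontal circle. We attach the cap of $S_{\kappa,t}$ which lies above this circle, and we close the lower wings by reflection. The result is a smooth closed surface of Euler characteristic $4-2m$, and thus of genus $m-1$. Finally we scale it by the factor $ct$, so that the four caps lie in unit spheres. This is the immersion $f_m$.

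\subsection{The Mean Curvature and the Area}

\begin{lem}\label{lem:H}
The mean curvature of $f_m$ satisfies $\norm{H}_{L^\infty}\le1+o(1/m)$.
\end{lem}

\begin{proof}
Let $\mathcal H_t$ be the mean curvature of $Y_t$ with respect to $G_t$, so that $H=\mathcal H_t/(ct)$ when $t=1/m$. On $M_\Lambda$ we have $\mathcal H_0=0$. As $M$ is minimal, the tangential velocity does not contribute to the first variation of the mean curvature, and \eqref{eq:linear} gives
\begin{equation}\label{eq:firstorder}
\partial_t\mathcal H_t\big|_{t=0}=\frac12(J\phi+b)=c\tanh(\lambda x)\qquad\text{on }M_\Lambda.
\end{equation}
Here $x$ is the coordinate of the point of $M$. We claim that
\begin{equation}\label{eq:secondorder}
|\partial_t^2\mathcal H_t|\le Ce^{-\gamma\sigma/2}\qquad\text{on }M_\Lambda,\quad\text{for }0\le t\le\frac1m.
\end{equation}
This is clear on the fixed compact set $M_{\sigma_1}$. On a wing, the mean curvature of a graph $n=u(\sigma,y)$ with respect to $G_t$ has the form
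\[
\mathcal F_t[u]=F(t,t\sigma,tu,Du,D^2u),
\]
where $F$ is a fixed function which is smooth wherever $1+tx>0$. Put $U_t=u_0+tu_1$. Since $\mathcal F_t[v_t]=\kappa ct$, we have
\[
\mathcal H_t=\kappa ct+\int_0^1DF\cdot(0,0,tU_t,DU_t,D^2U_t)\dd\theta,
\]
where $DF$ is evaluated at the arguments belonging to $v_t+\theta U_t$. For $\sigma\le\Lambda+2$ we have $t\sigma^2\to0$ as $m\to\infty$, so these arguments stay in a fixed compact subset of the domain of $F$. Their first two $t$-derivatives are bounded by a polynomial in $\sigma$. The second factor in the integrand, and its $t$-derivatives, are bounded by $Ce^{-\gamma\sigma}$. Differentiating twice in $t$ proves \eqref{eq:secondorder}.

By Taylor's theorem, \eqref{eq:firstorder} and \eqref{eq:secondorder} imply that
\[
|H-\tanh(\lambda x)|\le\frac Cm\,e^{-\gamma\sigma/2}\qquad\text{on }M_\Lambda.
\]
Fix $R>\sigma_1$. On $M_R$ the function $|\tanh(\lambda x)|$ is bounded away from $1$, so $|H|\le1$ there once $m$ is large. On $M_\Lambda\setminus M_R$ we have $|H|\le1+Ce^{-\gamma R/2}/m$. For $\sigma\ge\Lambda$, the graph \eqref{eq:cutgraph} differs from that of $v_t$ by at most $Ce^{-\gamma\Lambda}$ in $C^2$, so $|H|\le1+Cme^{-\gamma\Lambda}$. On the caps $|H|=1$. Altogether
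\[
\limsup_{m\to\infty}m\big(\norm H_{L^\infty}-1\big)\le Ce^{-\gamma R/2},
\]
and $R$ is arbitrary.
\end{proof}

\begin{lem}\label{lem:area}
We have $\A[f_m]=8\pi+c^2E(c)/m+o(1/m)$.
\end{lem}

\begin{proof}
Let $t=1/m$, and fix $R>\sigma_1$. An area measured with $G_t$ on one period contributes to $\A[f_m]$ with the factor $m(ct)^2=c^2t$. Hence the part of $f_m$ where $\sigma\le R$ has area
\[
c^2t\,\mu(M_R)+O_R(t^2).
\]
On a wing, the area element of a graph $n=u$ is $\big((1+tx)^2(1+u_\sigma^2)+u_y^2\big)^{1/2}\dd\sigma\dd y$. Replacing \eqref{eq:cutgraph} by $v_t$ throughout $\{\sigma\ge R\}$ therefore changes the area of $f_m$ by at most $Cte^{-\gamma R}$.

After this replacement, the rest of the surface consists of four caps of unit spheres. The upper cap with index $\kappa$ has its top at height $1+\kappa s+ctz_0+O(t^2)$, and its boundary at height $ct(z_0+cR)+O_R(t^2)$. Its area is $2\pi$ times the difference, namely
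\[
2\pi(1+\kappa s-c^2tR)+O_R(t^2).
\]
Summing over the four caps, we obtain
\[
\big|\A[f_m]-8\pi-c^2t\,(\mu(M_R)-8\pi R)\big|\le Cte^{-\gamma R}+O_R(t^2).
\]
Divide by $t$, let $m\to\infty$, and then let $R\to\infty$ using \eqref{eq:areaMR}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
The immersions are those of Section \ref{subsec:construction}, and the two estimates are Lemmas \ref{lem:H} and \ref{lem:area}.
\end{proof}

\section{Existence and Behaviour of $\infty$-Willmore Surfaces}\label{sec:existence}

\noindent With the competitors available, existence follows by the direct method. We first note a consequence of the convergence in Theorem \ref{thm:KLL}. The mean curvature is linear in the second derivatives of the immersion, with coefficients that depend continuously on the first derivatives. So $H_j\rightharpoonup H$ weakly in $L^p$, while the area elements converge uniformly. It follows that the area passes to the limit, and that $\norm H_{L^p}$, $\norm H_{L^\infty}$ and $\norm{\xi H}_{L^\infty}$ are lower semicontinuous.

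\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $c<1/\sqrt2$, Proposition \ref{prop:large} with $m=g+1$ gives
\[
\liminf_{g\to\infty}g\,(8\pi-\beta_{g,\infty})\ge-c^2E(c).
\]
As $c\to1/\sqrt2$, the right-hand side tends to $-\frac12\cdot8\pi\log(1/\sqrt2)=2\pi\log2$. Since $\beta_{g,p}\le\beta_{g,\infty}$, this proves the upper bound in \eqref{eq:asymp}. Together with Proposition \ref{prop:torus}, it also proves that $\beta_{g,\infty}<8\pi$ for $g=1$ and for all $g$ beyond some $g_0$.

For the lower bound we use $\beta_{g,p}\ge\beta_{g,2}$. By approximation, $\beta_{g,2}$ is the infimum of $\W_2$ over smooth immersions. According to \cite[Theorem 1.1]{HH}, for large $g$ this is the area of Lawson's surface $\xi_{1,g}\subset S^3$. By \cite{HHT}, that area is $8\pi-4\pi\log2/(g+1)+o(1/g)$.

It remains to prove 1). Let $g=1$ or $g\ge g_0$, and take a minimising sequence $(f_j)$ for $\W_p$, normalised so that $\A[f_j]=1$ and $0\in f_j(\Sigma_g)$. Then
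\[
\limsup_j\W_2[f_j]\le\beta_{g,p}\le\beta_{g,\infty}<8\pi.
\]
We may therefore apply Theorem \ref{thm:KLL}, with exponent $p$ if $p<\infty$ and with exponent $3$ if $p=\infty$. By lower semicontinuity the limit belongs to $\mathcal G_{g,p}$ and attains $\beta_{g,p}$. Every minimiser has $\W_2<8\pi$, and so is embedded by \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:others}]
Fix $f^*\in\mathcal G_{g,\infty}$ with $\W_\infty[f^*]<8\pi$.

1) The function $h\mapsto h^{-2}(\frac14+h^2)^{p/2}$ attains a positive minimum $C_p$ on $(0,\infty)$, at some point $h_p$. Thus $\tilde\W_p\ge C_p\W_2$ for all immersions. If we scale $f^*$ so that $\norm H_{L^\infty}=h_p$, then
\[
\tilde\W_p[f^*]\le C_ph_p^2\,\A[f^*]=C_p\W_\infty[f^*]<8\pi C_p.
\]
Hence a minimising sequence has $\limsup_j\W_2[f_j]<8\pi$. Theorem \ref{thm:KLL} provides a real analytic minimiser, which is embedded by \eqref{eq:mono}.

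2) Let $\xi_0=\min\xi$. Scale $f^*$ to area $A$, and translate it so that it passes through a point where $\xi=\xi_0$. By continuity of $\xi$, it satisfies $\norm{\xi H}_{L^\infty}^2A<8\pi\xi_0^2$ when $A$ is small. A minimising sequence therefore has $\limsup_j\W_\infty[f_j]<8\pi$, and by Theorem \ref{thm:KLL} a subsequence converges after translations.

Every closed surface of area $A$ has $\norm H_{L^\infty}^2\ge4\pi/A$, by \eqref{eq:mono}. So the minimum of $\xi$ on $f_j(\Sigma_g)$ is bounded in $j$. Since $\xi\to\infty$ at infinity and the diameters are bounded, the translations are bounded too. A subsequence of the original sequence thus converges to a minimiser. It satisfies $\norm{\xi H}_{L^\infty}^2A<8\pi\xi_0^2$, and hence is embedded.
\end{proof}

\noindent Finally we identify the large genus limit. The first half of the argument follows the corresponding one for the Willmore energy; compare \cite{KLS} and \cite[Lemma 2.6]{HH}. In the second half, the condition $|H|\le1$ determines the radii.

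\begin{proof}[Proof of Proposition \ref{prop:shape}]
The surfaces are embedded by \eqref{eq:mono}. Their diameters are bounded by \cite[Lemma 1.1]{Sim}, so after translations they lie in a fixed ball. By Allard's compactness theorem \cite{All}, a subsequence converges to a non-zero integral varifold $V$ with $|\mathbf H|\le1$ and mass at most $8\pi$. The supports converge in the Hausdorff distance by monotonicity. Let $Z$ be the closed set of points at which $V$ has density at least $2$.

We claim that $V$ has density $1$ on $\spt V\setminus Z$. White \cite{Whi} proved that the property of having no boundary modulo $2$ passes to limits of integral varifolds with locally bounded first variation. It therefore holds for $V$ and for its tangent cones. Consider a tangent cone of density less than $2$. Its link is a geodesic network in $S^2$ with integer multiplicities \cite{AA}. The number of half-edges at any point of the link, counted with multiplicity, is even. It is also twice the density of the cone at that point, and hence less than $4$. The link is thus a disjoint union of great circles of multiplicity one, that is, a single great circle. This proves the claim, and Allard's regularity theorem shows that $\spt V\setminus Z$ is a $C^{1,\alpha}$ surface.

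If $Z$ were empty, the same theorem would make $f_j(\Sigma_{g_j})$ a graph over the closed surface $\spt V$ for large $j$. This contradicts $g_j\to\infty$, so $Z$ is not empty. Applying \eqref{eq:mono} at any $P\in Z$, we see that $V$ has mass $8\pi$ and that, almost everywhere,
\begin{equation}\label{eq:equality}
|\mathbf H|=1\qquad\text{and}\qquad\mathbf H=-\frac{2(x-P)^\perp}{|x-P|^2}.
\end{equation}
These equations give $2\mathbf H\cdot(x-P)=-|x-P|^2$, or equivalently
\begin{equation}\label{eq:centre}
|x+\mathbf H(x)-P|=1.
\end{equation}

Suppose first that $Z$ contains three distinct points. At most two points of $\R^3$ are at distance $1$ from all three. By \eqref{eq:centre}, $V$ is therefore supported either in one unit sphere or in two unit spheres which meet transversally along a circle. Since $\mathbf H$ is normal, the constancy theorem shows that the multiplicity is constant on the sphere in the first case, and on each of the four caps in the second. In the second case the first variation of $V$ has no singular part on the circle, and the conormals of the two spheres are linearly independent. So the two caps of each sphere have the same multiplicity. As the mass is $8\pi$, the result follows in both cases.

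Suppose instead that $Z$ is finite, and fix $P\in Z$. By \eqref{eq:equality} and elliptic regularity, $\spt V\setminus Z$ is smooth, with unit normal $\nu=\mathbf H$ and with $H=1$. Differentiating \eqref{eq:centre} gives $(\mathrm{Id}-\II)(x-P)^\top=0$. The tangential part $(x-P)^\top$ cannot vanish on an open set, since by \eqref{eq:equality} that set would lie in a sphere of radius $2$. On a dense set, then, one principal curvature equals $1$, and because $H=1$ so does the other. Each component of $\spt V\setminus Z$ is consequently an open subset of a unit sphere $S$ through $P$. It is also closed in $S\setminus Z$, and so equals $S\setminus Z$. The mass of $V$ shows that there are exactly two components.
\end{proof}

\end{document}
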